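# A short proof of the decay estimates for nonradiative waves in odd dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duyckaerts, Kenig and Merle determined the behaviour at spatial infinity of radial nonradiative solutions of the energy-critical wave equation in odd dimensions. We prove their theorem from Riemann's formula for a wave equation in two variables. The proof uses no Strichartz estimates, no Cauchy theory and no exterior energy inequality. It gives pointwise bounds on the whole exterior cone and the sharp dependence on time.

## 1. Introduction

### Setting and results

Let $N=2m+1\ge 3$ and $p=\frac{N+2}{N-2}$. We consider radial solutions of

$$
u_{tt}-\Delta u=F(u):=|u|^{p-1}u\qquad\text{in }\Omega=\{(t,r): r>R_0+|t|\}. \tag{1}
$$

Write $\vec u=(u,u_t)$, $\nabla=(\partial_t,\partial_r)$ and

$$
\|(f_0,f_1)\|_{\mathcal H(R)}^2=\int_R^\infty\big(|f_0'|^2+|f_1|^2\big)\,r^{N-1}\,dr .
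$$

By a *solution* we mean a distributional solution of (1) such that, on each compact time interval, $\vec u$ is the restriction of a continuous curve in $\dot H^1\times L^2(\mathbb R^N)$. The solutions of [DKM] have this property. A solution is *nonradiative* if

$$
\|\vec u(t)\|_{\mathcal H(R_0+|t|)}\to0\qquad\text{as } t\to\pm\infty .
$$

For $1\le k\le m$ put

$$
\Xi_k=\begin{cases}(r^{1-m-k},\,0)&\text{if } m-k\text{ is even},\\ (0,\,r^{-m-k})&\text{if } m-k\text{ is odd}.\end{cases}
$$

These are the profiles of [DKM]. The norm $\|\Xi_k\|_{\mathcal H(R)}$ is a positive multiple of $R^{1/2-k}$, and $\Xi_m=(r^{2-N},0)$.

**Theorem 1.** *Let $R_0>0$ and let $u$ be a radial nonradiative solution in $\Omega$. There are $k\in\{1,\dots,m\}$ and $\ell\in\mathbb R$, with $\ell\ne0$ if $k<m$, and a constant $C$, with the following properties. Put*

$$
\gamma=\min\big\{p(k-\tfrac12),\ k+\tfrac12\big\},
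$$

*and let $\phi$ be the free wave in $\Omega$ with $\vec\phi(0)=\ell\,\Xi_k$. Then*

$$
|u-\phi|+r\,|\nabla(u-\phi)|\le C\,r^{1-\frac N2-\gamma}\qquad\text{in }\Omega. \tag{2}
$$

*Moreover, for all $t\in\mathbb R$ and $R>R_0+|t|$,*

$$
\|\vec u(t)-\vec\phi(t)\|_{\mathcal H(R)}\le C R^{-\gamma}, \tag{3}
$$

$$
\|\vec u(t)-\ell\,\Xi_k\|_{\mathcal H(R)}\le C\big(R^{-\gamma}+|t|R^{-k-\frac12}\big)\le C(1+|t|)R^{-\gamma}. \tag{4}
$$

Since $\gamma>k-\frac12$, estimate (4) at $t=0$ determines the pair $(k,\ell)$.

Let $W=\big(1+\frac{r^2}{N(N-2)}\big)^{1-N/2}$, which solves $-\Delta W=F(W)$.

**Theorem 2.** *If $k=m$ in Theorem 1, then throughout $\Omega$ either $u=0$ or $u=\pm\lambda^{N/2-1}W(\lambda r)$ for some $\lambda>0$. The same holds for a nonradiative solution with $R_0=0$ and $k=m$.*

Estimate (4) is the main theorem of [DKM] (Theorem 2 there), and our Theorem 2 contains their Theorem 3.

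The statement in [DKM] does not display a dependence of the constant on $t$. The proof there applies the estimate at $t=0$ to each time translate of $u$, so its constant does depend on $t$. Section 6 shows that this is unavoidable: when $k<m$, the term $|t|R^{-k-1/2}$ in (4) cannot be removed. The form of the theorem that is uniform in time is (3).

### Previous proofs

The proof in [DKM] has three main ingredients.

1. A small-data Cauchy theory outside cones, built on Strichartz estimates in Besov spaces, a fractional chain rule, and the boundedness of sharp cutoffs on these spaces.
2. The exterior energy inequality of Kenig, Lawrie, Liu and Schlag [KLLS].
3. An analysis of $m$ coupled dyadic recursions, by induction on $k$ with a further iteration inside each step.

A separate argument shows that $k$ and $\ell$ do not depend on time. The stationarity statement needs another energy channel estimate, for wave equations with a potential.

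Later work classifies nonradiative solutions using radiation fields. Collot, Duyckaerts, Kenig and Merle [CDKM] parametrize the small radial ones. They also use Strichartz and exterior energy estimates, and for (1) in odd dimensions they take an a priori decay bound from [DKM] (see their Proposition 2.5). Li, Shen and Wang [LSW] treat $N=5$. Côte and Laurent [CL] describe small nonradial nonradiative solutions for $N=3,5$. I know of no earlier proof for all odd $N$ that avoids ingredients 1 and 2.

### What is new

The contribution of this paper is a proof that needs none of the three ingredients. In odd dimensions the Riemann function of the radial wave equation is a kernel of finite rank. We apply Riemann's formula on a large characteristic rectangle. For a nonradiative solution, the boundary terms lie in a fixed finite-dimensional space, up to an error that tends to zero. Hence the solution is a combination of explicit free waves plus an explicit integral of the nonlinearity. Theorem 1 follows by applying this identity three times.

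Riemann's method [CH, Ch. V] and the Legendre kernel (see for example [K, Lemma 1.3]) are classical, and we verify what we need of them. Section 2 follows the integration along characteristics used for nonradiative solutions in dimension three by Shen [S, §4]. Removing finitely many homogeneous terms from a kernel to suit a weight is a standard device for the Laplacian, as in [M]. No result from the references is used in the proofs of Theorems 1 and 2.

## 2. Null coordinates

Let $u$ be as in Theorem 1. Put

$$
n=m-1,\qquad x=\frac{r+t}2,\qquad y=\frac{r-t}2,\qquad x_0=\frac{R_0}2 .
$$

Then $r=x+y$, $\partial_x\partial_y=\partial_r^2-\partial_t^2$, and $\Omega$ is the quadrant $(x_0,\infty)^2$. Bounds written $O(r^{-a})$ are uniform on all of $\Omega$, where $r>R_0>0$.

The function $w=r^mu$ satisfies

$$
\mathcal Lw:=w_{xy}-\frac{n(n+1)}{r^2}\,w=g,\qquad g=-r^mF(u),\qquad |g|=r^{-3/2}\,|r^{-1/2}w|^p. \tag{5}
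$$

The last identity uses $p(m-\frac12)=m+\frac32$.

By Cauchy–Schwarz in $u(t,r)=-\int_r^\infty u_r$, the function $w$ is continuous and $|w(t,r)|\le r^{1/2}\|\vec u(t)\|_{\mathcal H(r)}$. For large $|t|$ this norm is small, because $u$ is nonradiative. For bounded $t$ it is bounded and tends to zero uniformly as $r\to\infty$, because $\vec u(t)$ ranges over restrictions of a compact subset of $\dot H^1\times L^2$. Therefore

$$
w=O(r^{1/2}),\qquad r^{-1/2}w\to0\ \text{ as } r\to\infty,\ \text{uniformly in }\Omega. \tag{6}
$$

In particular, $g$ and $w_{xy}$ are continuous and $O(r^{-3/2})$.

**Lemma 3.** *Let $a\ge-\frac12$, and let $v$ be continuous on $\Omega$ with $\nabla v\in L^2_{\rm loc}$. Suppose that the distribution $h=v_{xy}$ is a continuous function with $h=O(r^{-a-2})$, and that for every $B>0$*

$$
\int_{R_0+|t|}^{R_0+|t|+B}|\nabla v|^2\,dr\to0\qquad\text{as }t\to\pm\infty. \tag{7}
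$$

*Then $v\in C^1$, $\nabla v=O(r^{-a-1})$, and*

$$
v_y(x,y)=-\int_x^\infty h(\xi,y)\,d\xi,\qquad v_x(x,y)=-\int_y^\infty h(x,\eta)\,d\eta . \tag{8}
$$

*Proof.* The two integrals are continuous and $O(r^{-a-1})$, so it suffices to prove (8) almost everywhere. The function $f=v_y+\int_x^\infty h(\xi,y)\,d\xi$ satisfies $\partial_xf=0$. It therefore agrees almost everywhere with a function of $y$ alone. Let $I\subset(x_0,\infty)$ be a compact interval. Evaluating $f$ on the time slice $x=y+t$ gives, for almost every $t>0$,

$$
\|f\|_{L^2(I)}\le\Big(\int_I|v_y(y+t,y)|^2\,dy\Big)^{1/2}+C_I\,t^{-1/2}.
$$

By (7) the right side tends to zero as $t\to+\infty$, so $f=0$. The second formula follows in the same way from $t\to-\infty$. ∎

Condition (7) holds for $w$, since $|\nabla w|\le r^m|\nabla u|+O(r^{-1/2})$. It still holds after subtracting from $w$ any function whose gradient is $O(r^{-1})$. Lemma 3 with $a=-\frac12$ shows that $w\in C^1$, that both mixed derivatives of $w$ exist and are continuous, and that

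$$
\nabla w=O(r^{-1/2}). \tag{9}
$$

## 3. Riemann's formula at infinity

For an integer $j$ with $|j|\le n$, let $E_j$ be the finite-dimensional space of solutions of $\mathcal L\psi=0$ of the form

$$
\psi=\sum_i c_i\,t^i\,r^{-j-i},\qquad 0\le i\le n-j,\quad i\equiv n-j\pmod 2. \tag{10}
$$

This form says that $\psi$ is homogeneous of degree $-j$ and that $r^n\psi$ is a polynomial in $t$ and $r^2$. The derivatives of $\psi$ of order $d\ge0$ are $O(r^{-j-d})$. Letting $\lambda\to\infty$ along the rays $(\lambda x,\lambda y)$, we see that

$$
\text{if }\psi_j\in E_j\text{ and }\sum_j\psi_j=O(r^{-a}),\text{ then }\psi_j=0\text{ for all }j<a. \tag{11}
$$

Let $(\xi,\eta)$ be a second point of $\Omega$, and put $\rho=\xi+\eta$ and $s=\xi-\eta$. Let $P_n$ be the Legendre polynomial. It has degree $n$ and the parity of $n$, and it satisfies $P_n(1)=1$ and $(z^2-1)P_n''+2zP_n'=n(n+1)P_n$. Define

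$$
K(x,y;\xi,\eta)=P_n(z),\qquad z=\frac{r^2+\rho^2-(t-s)^2}{2r\rho}=1+\frac{2(\xi-x)(\eta-y)}{r\rho}.
$$

Note that $K=1$ when $\xi=x$ or $\eta=y$.

**Lemma 4.** *The kernel $K$ solves $\mathcal LK=0$ in each of its two points. Moreover $K=\sum_{j=-n}^nK_j$, where $K_j(\,\cdot\,;\xi,\eta)\in E_j$ and*

$$
|K_j|\le C\Big(\frac\rho r\Big)^{j}\quad(j\le0),\qquad |K_j|\le C\Big(\frac{\min(\xi,\eta)}r\Big)^{j}\quad(j\ge0). \tag{12}
$$

*Proof.* From $z_t=\frac{s-t}{r\rho}$ and $z_r=\frac1\rho-\frac zr$ we get

$$
z_r^2-z_t^2=\frac{z^2-1}{r^2},\qquad z_{rr}-z_{tt}=\frac{2z}{r^2}.
$$

Legendre's equation now gives $\mathcal LK=0$ in $(x,y)$. The same holds in $(\xi,\eta)$ by symmetry.

The function $rz$ is a polynomial in $t$ and $r^2$, of degree two in $(t,r)$. By the parity of $P_n$, the function $r^nK$ is a polynomial in $t$ and $r^2$, of degree at most $2n$ in $(t,r)$. Let $K_j$ be the part of $K$ that is homogeneous of degree $-j$ in $(t,r)$. Since $\mathcal L$ lowers every degree by two, each $K_j$ solves $\mathcal LK_j=0$. So it lies in $E_j$.

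To bound $K_j$, write $z=A+B+D$, where

$$
A=\frac{2xy}{r\rho}\le\frac r\rho,\qquad B=\frac{ts}{r\rho}\in[-1,1],\qquad D=\frac{2\xi\eta}{r\rho}\le\frac{2\min(\xi,\eta)}r .
$$

These terms have degrees $1,0,-1$ in $(t,r)$, and $0<AD\le1$. Thus $K_j$ is a fixed linear combination of monomials $A^{e_1}B^{e_2}D^{e_3}$ with $e_3-e_1=j$. Each is bounded in absolute value by $A^{-j}$ if $j\le0$, and by $D^j$ if $j\ge0$. ∎

Let $Q=\{(\xi,\eta):\xi>x,\ \eta>y\}$. For a non-integer $a\ge-\frac12$, define

$$
G_a=\mathbf 1_Q\,K-\sum_{j>a}K_j .
$$

This kernel depends only on the integer part of $a$.

**Proposition 5.** *Let $a\ge-\frac12$ be a non-integer. Then*

$$
\iint_\Omega|G_a|\,\rho^{-a-2}\,d\xi\,d\eta\le C_a\,r^{-a}. \tag{13}
$$

*If $g=O(r^{-a-2})$, there are $\psi_j\in E_j$, $0\le j\le n$, such that*

$$
w=\sum_{j=0}^n\psi_j+\iint_\Omega G_a\,g(\xi,\eta)\,d\xi\,d\eta . \tag{14}
$$

*Proof of (13).* On $Q$ we have $G_a=\sum_{j<a}K_j$ and $\rho>r$. By (12), $|K_j|\le C(\rho/r)^j$ for every $j$. So the term $K_j$ contributes at most a constant times

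$$
\int_r^\infty\Big(\frac\rho r\Big)^j\rho^{-a-2}\,\rho\,d\rho=\frac{r^{-a}}{a-j}.
$$

Outside $Q$ we have $G_a=-\sum_{j>a}K_j$ and $\min(\xi,\eta)\le r$. Here $j\ge0$. By (12) and symmetry in $\xi,\eta$, the term $K_j$ contributes at most a constant times

$$
\int_0^r\Big(\frac\xi r\Big)^j\int_\xi^\infty\eta^{-a-2}\,d\eta\,d\xi=\frac{r^{-a}}{(a+1)(j-a)} .
$$

*Proof of (14).* Fix $(x,y)$ and let $L>r$. In the variables $(\xi,\eta)$, the equations $\mathcal Lw=g$ and $\mathcal LK=0$ give

$$
Kg=(Kw_\xi)_\eta-(K_\eta w)_\xi .
$$

Integrate over $[x,L]\times[y,L]$. Use $K=1$ on the sides $\xi=x$ and $\eta=y$, and integrate by parts once on the side $\xi=L$. This gives Riemann's formula

$$
w(x,y)=\int_x^L\!\!\int_y^L Kg\,d\eta\,d\xi+(Kw)(L,L)-\int_x^L(Kw_\xi)(\xi,L)\,d\xi-\int_y^L(Kw_\eta)(L,\eta)\,d\eta .
$$

In the last two integrals, replace the lower limits by $x_0$. On the added segments $\min(\xi,\eta)\le r\le\rho$, so $|K|\le C$ by (12). By (9), the error is at most $CrL^{-1/2}$. Hence, as $L\to\infty$,

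$$
w(x,y)=\iint_{(x_0,L)^2}G_a\,g+\Psi_L(x,y)+o(1),
$$

where

$$
\Psi_L=(Kw)(L,L)-\int_{x_0}^L(Kw_\xi)(\xi,L)\,d\xi-\int_{x_0}^L(Kw_\eta)(L,\eta)\,d\eta+\sum_{j>a}\iint_{(x_0,L)^2}K_j\,g .
$$

The domains of integration in $\Psi_L$ do not depend on $(x,y)$. By Lemma 4, $\Psi_L$ therefore belongs to $E=\bigoplus_{|j|\le n}E_j$.

By (13) and dominated convergence, $\Psi_L$ converges pointwise to $\Psi=w-\iint_\Omega G_ag$. A finite-dimensional space of functions is closed under pointwise limits, so $\Psi\in E$. Finally, $\Psi=O(r^{1/2})$ by (6) and (13). By (11), its components with $j<0$ vanish. ∎

## 4. Proof of Theorem 1

**Step 1: $w=O(r^{1/4})$.** By (5) and (6), for every $\varepsilon>0$ there is $C_\varepsilon$ such that

$$
|g|\le\varepsilon r^{-2}|w|+C_\varepsilon r^{-7/4}\qquad\text{in }\Omega .
$$

For $\delta>0$ let $M_\delta=\sup_\Omega|w|/(r^{1/4}+\delta r^{1/2})$, which is finite by (6). Then

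$$
|g|\le(\varepsilon M_\delta+C_\varepsilon)\,(r^{-7/4}+\delta r^{-3/2}).
$$

Apply (14) with $a=-\frac12$. Since $G_{-1/2}=G_{-1/4}$, we may use (13) with both exponents. We obtain

$$
|w|\le\sum_{j=0}^n|\psi_j|+C_0\,(\varepsilon M_\delta+C_\varepsilon)\,(r^{1/4}+\delta r^{1/2}),
$$

where $C_0$ depends only on $N$. The $\psi_j$ are bounded and independent of $\delta$. Taking $\varepsilon=1/(2C_0)$ gives $M_\delta\le C+\frac12M_\delta$ with $C$ independent of $\delta$. Now let $\delta\to0$.

**Step 2: the leading term.** For $a>-\frac12$ put $a^*=p(a+\frac12)-\frac12$, so that $a^*>a$. By (5), $w=O(r^{-a})$ implies $g=O(r^{-a^*-2})$. Proposition 5 therefore gives, for every non-integer $b\in(a,a^*]$,

$$
w=O(r^{-a})\quad\Longrightarrow\quad w=\sum_{j=0}^n\psi_j+O(r^{-b})\ \text{ for some }\psi_j\in E_j. \tag{15}
$$

We claim that there are $j\in\{0,\dots,n\}$ and $\psi\in E_j$, with $\psi\neq0$ if $j<n$, such that

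$$
w-\psi=O(r^{-\beta}),\qquad \beta=\min\{j^*,\,j+1\}. \tag{16}
$$

Let $\alpha=\sup\{a:w=O(r^{-a})\}$. By Step 1, $\alpha\ge-\frac14$. If $\alpha=\infty$, take $j=n$ and $\psi=0$.

Otherwise choose $a<\alpha$ so close to $\alpha$ that $a^*>\alpha$, and apply (15) with a non-integer $b\in(\alpha,a^*)$. Since $w$ is not $O(r^{-b})$, some $\psi_j$ with $j<b$ is nonzero. Take the least such $j$ and put $\psi=\psi_j$. Then $w-\psi=O(r^{-j-\sigma})$ for some $\sigma>0$. In particular $w=O(r^{-j})$.

Apply (15) again, with $a=j$ and $b=\min\{j^*,j+\frac32\}$. This $b$ is not an integer, because

$$
j^*-j=\frac{4j+2}{N-2}\ne1 ,
$$

the numerator being even and the denominator odd. By (11), the new expansion has the same terms of index at most $j$ as the first one. Its other terms are $O(r^{-j-1})$. This proves (16).

**Step 3: the estimates.** Put $k=j+1$ and $\phi=r^{-m}\psi$. Then $\phi$ is a free wave and $\gamma=\beta+\frac12$.

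We first identify the data of $\phi$. If $\psi=0$, set $\ell=0$. Otherwise let $i$ be the least index with $c_i\ne0$ in (10), and set $\ell=c_i$. If $i\ge2$, then $\psi_{tt}$ contains a term in $t^{i-2}$ that nothing else in $\mathcal L\psi$ can cancel. So $i=0$ if $n-j=m-k$ is even, and $i=1$ if it is odd. In both cases $\vec\phi(0)=\ell\,\Xi_k$.

Let $v=w-\psi$. By (16), $w=O(r^{-j})$, so $g=O(r^{-j^*-2})$ and

$$
v_{xy}=n(n+1)r^{-2}v+g=O(r^{-\beta-2}).
$$

Since $\nabla\psi=O(r^{-1})$, the function $v$ satisfies (7). Lemma 3 gives $\nabla v=O(r^{-\beta-1})$. As $u-\phi=r^{-m}v$, this and (16) prove (2). Squaring and integrating over $r>R$ gives (3).

The second derivatives of $\phi$ are $O(r^{-m-k-1})$, so

$$
|\nabla\phi(t,r)-\nabla\phi(0,r)|\le C|t|\,r^{-m-k-1}\qquad\text{in }\Omega .
$$

Hence $\|\vec\phi(t)-\ell\,\Xi_k\|_{\mathcal H(R)}\le C|t|R^{-k-1/2}$. Together with (3), this proves (4). ∎

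*Remark.* The proof used only that $F$ is continuous and $|F(u)|\le C|u|^p$. Theorem 1 therefore holds for every such nonlinearity.

## 5. Proof of Theorem 2

Suppose first that $R_0>0$. Since $j=n$ and $n^*=n+2$, estimate (16) reads $w=\ell r^{1-m}+O(r^{-m})$.

If $\ell=0$, put $Z=0$. Otherwise choose $\lambda$ and the sign so that $Z=\pm\lambda^{N/2-1}W(\lambda r)$ satisfies $Z=\ell r^{2-N}+O(r^{-N})$. Then $v=r^m(u-Z)$ is $O(r^{-m})$ and satisfies (7).

Both $u$ and $Z$ are $O(r^{2-N})$, so $|F(u)-F(Z)|\le Cr^{-4}|u-Z|$. Therefore

$$
|v_{xy}|\le\Big(\frac{m(m-1)}{r^2}+\frac C{r^4}\Big)|v| .
$$

For $\kappa>0$, the weight $\omega(r)=r^{-m}e^{\kappa/r}$ satisfies

$$
\omega''\ge\Big(\frac{m(m+1)}{r^2}+\frac{\kappa^2}{r^4}\Big)\omega .
$$

Put $\theta=\frac m{m+1}$, choose $\kappa$ with $\theta\kappa^2\ge C$, and let $M=\sup_\Omega|v|/\omega<\infty$. Then $|v_{xy}|\le\theta M\omega''$. Integrating the first formula of (8) in $y$, and using $v\to0$ at infinity, we get

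$$
|v(x,y)|=\Big|\iint_Q v_{\xi\eta}\Big|\le\theta M\iint_Q\omega''(\xi+\eta)\,d\xi\,d\eta=\theta M\,\omega(r).
$$

So $M\le\theta M$. Hence $M=0$ and $u=Z$ in $\Omega$.

If $R_0=0$, apply this result in $\{r>R+|t|\}$ for every $R>0$. The pair $(k,\ell)$, and hence $Z$, does not depend on $R$. ∎

## 6. The dependence on time is sharp

This section is not needed for the proofs above. Suppose $k<m$. By the homogeneity of $\phi$, there is $c\ge0$ such that

$$
\|\vec\phi(t)-\vec\phi(0)\|_{\mathcal H(2t)}=c\,t^{1/2-k}\qquad(t>0).
$$

If $c=0$, then $\phi_{tr}=\phi_{tt}=0$ for $0\le t<r/2$. The first identity excludes $\Xi_k=(0,r^{-m-k})$. The second then makes $r^{1-m-k}$ harmonic, which forces $k=m$. So $c>0$, and (3) gives

$$
\|\vec u(t)-\ell\,\Xi_k\|_{\mathcal H(2t)}\sim c\,t^{1/2-k}\qquad\text{as }t\to+\infty .
$$

At $R=2t$ this has the size of $|t|R^{-k-1/2}$, and it is not $O(R^{-\gamma})$.

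Solutions with $k<m$ exist for every odd $N\ge5$. By [CDKM, Theorem 1.2(i)], every sufficiently small element of $\operatorname{span}(\Xi_1,\dots,\Xi_m)$ is the orthogonal projection in $\mathcal H(R_0)$, onto that span, of the data of a nonradiative solution. Take a small nonzero multiple of $\Xi_{m-1}=(0,r^{2-N})$. The resulting solution has $u_t(0)\ne0$, so $k<m$ by Theorem 2.

## References

Statement numbers refer to the arXiv versions.

[CDKM] C. Collot, T. Duyckaerts, C. Kenig, F. Merle, *On classification of non-radiative solutions for various energy-critical wave equations*, Adv. Math. 434 (2023). arXiv:2211.16085.

[CH] R. Courant, D. Hilbert, *Methods of Mathematical Physics*, Vol. II, Interscience, 1962.

[CL] R. Côte, C. Laurent, *On the set of non radiative solutions for the energy critical wave equation*, arXiv:2406.14932.

[DKM] T. Duyckaerts, C. Kenig, F. Merle, *Decay estimates for nonradiative solutions of the energy-critical focusing wave equation*, J. Geom. Anal. 31 (2021). arXiv:1912.07655.

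[K] P. Karageorgis, *Weighted decay estimates for the wave equation with radially symmetric data*, arXiv:math/0503744.

[KLLS] C. Kenig, A. Lawrie, B. Liu, W. Schlag, *Channels of energy for the linear radial wave equation*, Adv. Math. 285 (2015). arXiv:1409.3643.

[LSW] L. Li, R. Shen, C. Wang, *Classification of radial non-radiative solutions to the 5D nonlinear wave equations*, arXiv:2211.16907.

[M] R. McOwen, *The behavior of the Laplacian on weighted Sobolev spaces*, Comm. Pure Appl. Math. 32 (1979).

[S] R. Shen, *Weakly non-radiative radial solutions to 3D energy subcritical wave equations*, arXiv:2005.11681.
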